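\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\KG}{\mathrm{KG}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\loc}{\chi_{\mathrm{loc}}}
\newcommand{\bx}{{\bm x}}
\newcommand{\by}{{\bm y}}

\title{Colorful subhypergraphs of Kneser hypergraphs\\ of arbitrary uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

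\begin{document}
\maketitle

\begin{abstract}
Let $\KG^r(H)$ be the $r$-uniform Kneser hypergraph of a hypergraph $H$, and let $\cd^r(H)$ be the $r$-colorability defect. For prime $r$, Meunier proved that every proper coloring of $\KG^r(H)$, with any number of colors, contains a complete $r$-partite subhypergraph with at least $\lfloor \cd^r(H)/r\rfloor$ colors in each part. He asked whether primality is necessary. We remove it at the cost of a factor $2/3$: for every $r\ge2$, one can find at least
\[
\left\lceil \frac23\cdot\frac{\cd^r(H)}{r}\right\rceil-1
\]
colors in each part. This determines the local chromatic number of $\KG^r(n,k)$ up to an absolute constant factor for all $r$, $n$ and $k$. Whether $2/3$ can be replaced by $1$ remains open.

The result follows from an equipartition theorem for monotone maps into posets of bounded height. In the proof, the group $\ZZ_r$ is replaced by $\ZZ_p$ for a large prime $p$, acting on a space of twisted $\ZZ_r$-valued step functions. The homology of this space is controlled by the bar complex of the ring $\FF_p[x]/(x^r)$.
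\end{abstract}

\section{Introduction}

Kneser-type theorems say that a proper coloring must use many colors. Their colorful refinements say that many colors must appear close together, however many colors are available. For hypergraphs, theorems of the first kind are known in every uniformity, while those of the second kind have been confined to prime uniformity. In this paper we prove a colorful theorem with no arithmetic restriction.

Let $H$ be a hypergraph on $[n]$ with nonempty edges, and let $r\ge2$. The \emph{Kneser hypergraph} $\KG^r(H)$ has the edges of $H$ as its vertices, and $r$ of them form a hyperedge when they are pairwise disjoint. A coloring is \emph{proper} if no hyperedge is monochromatic. A subset of $[n]$ is \emph{independent} if it contains no edge of $H$, and the \emph{$r$-colorability defect} is
\[
\cd^r(H)\coloneqq n-\max\bigl\{|X_1|+\dots+|X_r| : X_1,\dots,X_r\text{ are independent and pairwise disjoint}\bigr\}.
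\]
When $H$ consists of all $k$-subsets of $[n]$ and $n\ge rk$, we write $\KG^r(n,k)$; the defect is then $n-r(k-1)$. Extending work of Lov\'asz~\cite{Lov}, of Alon, Frankl and Lov\'asz~\cite{AFL}, and of Dol'nikov~\cite{Dol}, K\v{r}\'i\v{z} proved the following bound, which is attained by $\KG^r(n,k)$.

\begin{theorem}[\cite{Kriz}]\label{thm:kriz}
For every $r\ge2$ and every hypergraph $H$, one has $\chi(\KG^r(H))\ge\lceil \cd^r(H)/(r-1)\rceil$.
\end{theorem}

\subsection{Colorful theorems beyond the primes}

Ky Fan~\cite{Fan} and Simonyi and Tardos~\cite{ST} showed that every proper coloring of a Kneser graph contains a large rainbow complete bipartite subgraph. Meunier extended this to hypergraphs of prime uniformity.

\begin{theorem}[\cite{Meu}]\label{thm:meunier}
Let $r$ be a prime. For every proper coloring of $\KG^r(H)$, there are pairwise disjoint sets $X_1,\dots,X_r\subseteq[n]$ and integers $\ell_1,\dots,\ell_r$, which differ by at most one and sum to $\cd^r(H)$, such that each $X_a$ contains edges of at least $\ell_a$ different colors.
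\end{theorem}

Meunier asked whether the same holds for composite $r$. Neither of the usual routes applies. Theorem~\ref{thm:kriz} is deduced from its prime case by induction on the factorization of $r$, and this induction uses the total number of colors, which is now unbounded. A direct topological proof would need a Borsuk--Ulam theorem for a group permuting the $r$ parts, and the standard one fails when $r$ is not a prime power~\cite{Oza}. Nor can one pass to a prime $q>r$, since $\cd^q(H)$ may vanish while $\cd^r(H)$ is arbitrarily large.

Our main result answers the question up to a constant factor that does not depend on $r$.

\begin{theorem}\label{thm:main}
Let $r\ge2$ be an integer. For every proper coloring of $\KG^r(H)$, there are pairwise disjoint sets $X_1,\dots,X_r\subseteq[n]$, each containing edges of at least
\[
\left\lceil \frac{2\,\cd^r(H)}{3r}\right\rceil-1
\]
different colors.
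\end{theorem}

The hypergraph of all singletons shows that $\cd^r(H)/r$ colors is the most one can ask for. Thus Theorem~\ref{thm:main} has the right order of magnitude in both parameters. It does not give the exact statement of Theorem~\ref{thm:meunier} for composite $r$.

\subsection{Application to the local chromatic number}

The local chromatic number of a graph was introduced in~\cite{EFHKRS}, and Meunier~\cite{Meu} extended it to a uniform hypergraph $\mathcal G$ with at least one hyperedge. For a set $S$ of vertices, let $\mathcal N[S]$ consist of $S$ and all vertices $v$ such that $e\setminus S=\{v\}$ for some hyperedge $e$. Then
\[
\loc(\mathcal G)\coloneqq\min_{c}\ \max_{e\in E(\mathcal G),\ v\in e}\ \bigl|c\bigl(\mathcal N[e\setminus\{v\}]\bigr)\bigr|,
\]
where $c$ ranges over all proper colorings. For prime $r$, Meunier deduced from Theorem~\ref{thm:meunier} that $\loc(\KG^r(H))\ge\cd^r(H)/r$, in a slightly sharper form. We obtain a bound of the same order for every $r$.

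\begin{corollary}\label{cor:local}
If $r\ge2$ and $\KG^r(H)$ has a hyperedge, then $\loc(\KG^r(H))\ge 2\,\cd^r(H)/(3r)$. In particular, for all $n\ge rk$,
\[
\frac23\cdot\frac{n-r(k-1)}{r}\ \le\ \loc\bigl(\KG^r(n,k)\bigr)\ \le\ \left\lceil\frac{n-r(k-1)}{r-1}\right\rceil .
\]
\end{corollary}

Both results come from the following equipartition theorem. A finite poset has \emph{height} $\ell$ if its longest chain has $\ell+1$ elements.

\begin{theorem}\label{thm:equi}
Let $r\ge2$, let $P$ be a finite poset of height at most $\ell$, and let $\Phi\colon2^{[n]}\to P$ be order-preserving. Then there are pairwise disjoint sets $X_1,\dots,X_r\subseteq[n]$ such that
\[
\Phi(X_1)=\dots=\Phi(X_r)\qquad\text{and}\qquad |X_1|+\dots+|X_r|\ge n-\tfrac32\,r\ell .
\]
\end{theorem}

The number of unused elements is thus bounded independently of $n$ and $|P|$. The bound cannot be lowered below $r\ell-1$. Indeed, take $n=r\ell-1$, let $\Phi(X)=X$ when $|X|<\ell$, and send all other sets to a single top element. Then $r$ disjoint sets with the same value must all be empty.\subsection{Related results and our approach}

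\paragraph{Earlier work.}
Theorem~\ref{thm:meunier} has been strengthened by replacing the defect with larger parameters~\cite{AA,Ali}, still for prime $r$. When $r$ is not a prime power, we know of no earlier bound in Theorem~\ref{thm:main} or Corollary~\ref{cor:local} that tends to infinity with $\cd^r(H)$.

Using a large prime in place of the natural symmetry group is not a new idea. It appears in Sabok's work on extreme amenability~\cite{Sab}. Closer to our setting, Frick and Sober\'on~\cite{FS} proposed to attack the topological Tverberg problem by indexing faces by $\ZZ_p$ and requiring any $r$ consecutive ones to be disjoint. Their preprint was withdrawn, and we borrow only this idea from it. Liu, Wu, Yang and Zhang~\cite{LWYZ} also force a whole $\ZZ_p$-orbit to be monochromatic and then use only consecutive points of it, in order to bound the chromatic number of a Kneser-type graph. Our contribution is a configuration space that is highly acyclic although $r$ consecutive sets cover, on average, all but a bounded number of elements.

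\paragraph{Our approach.}
We look for a cyclic sequence $(X_\theta)_{\theta\in\ZZ_p}$ of subsets of $[n]$ on which $\Phi$ is constant, and in which any $r$ consecutive sets are disjoint. The proof has two stages.

\smallskip
\noindent\textit{Stage 1: a space of nearly periodic sequences (Section~\ref{sec:space}).}
Ideally, each element of $[n]$ would lie in every $r$-th set of the sequence, and so would be described by a phase in $\ZZ_r$. We let this phase be a step function of time. The resulting space is a twisted cyclic relative of the one used by Alon for splitting necklaces~\cite{Alon}. We allow $2m$ jumps in total, with sizes summing to at most $rm$, and prove that the reduced homology then vanishes below degree $2m-2n$.

\smallskip
\noindent\textit{Stage 2: coincidence and averaging (Section~\ref{sec:proofs}).}
Making $\Phi(X_\theta)$ constant requires about $p\ell$ dimensions, so we take $2m\approx p\ell$. A jump of size $s$ causes its element to be missed by at most $r+s$ of the $p$ windows of $r$ consecutive sets. An average window therefore misses at most $3rm/p\approx 3r\ell/2$ elements. The loss of $2n$ in Stage~1 disappears when $p$ is large.

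\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} states the topological and algebraic tools. Section~\ref{sec:space} studies the configuration space. Section~\ref{sec:proofs} proves the results above, and Section~\ref{sec:conclude} discusses the remaining gap and an extension to matroids.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$ and $\ZZ_r=\ZZ/r\ZZ$. An integer is reduced modulo $r$ whenever it is added to, or compared with, an element of $\ZZ_r$. The letter $p$ always denotes a prime larger than $r$, and $\lambda$ is Lebesgue measure. All chains, homology and cohomology have coefficients in $\FF_p$. A space is \emph{$d$-acyclic} if it is nonempty and its reduced homology vanishes in all degrees up to $d$.

\subsection{Topology}

We use the following standard homological form of Dold's theorem~\cite{Dold}.

\begin{lemma}\label{lem:dold}
Let $K$ be a finite simplicial complex of dimension at most $\ell$. Let $Y$ be a $p\ell$-acyclic space, and let $T\colon Y\to Y$ be continuous with $T^p=\mathrm{id}$. Then for every continuous map $f\colon Y\to K$ there is $y\in Y$ with
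\[
f(y)=f(Ty)=\dots=f(T^{p-1}y).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the complement of the diagonal $\{(z,\dots,z):z\in K\}$ in $K^p$. As $p$ is prime, the cyclic shift acts freely on $Z$. If the conclusion fails, then $y\mapsto(f(T^\theta y))_{\theta\in\ZZ_p}$ is an equivariant map $Y\to Z$. With $d=p\ell$, we obtain maps in Borel cohomology
\[
\FF_p\cong H^{d+1}(B\ZZ_p)\longrightarrow H^{d+1}_{\ZZ_p}(Z)\longrightarrow H^{d+1}_{\ZZ_p}(Y).
\]
Rows $1,\dots,d$ of the Serre spectral sequence of the Borel fibration of $Y$ vanish, so the composition is injective. By freeness, the middle group equals $H^{d+1}(Z/\ZZ_p)$. This group is zero, because $Z/\ZZ_p$ is an open subset of a polyhedron of dimension at most $d$, a contradiction.
\end{proof}

For a finite poset $P$, the \emph{order complex} $\Delta(P)\subseteq\RR^P$ consists of the probability vectors whose support is a chain. Its dimension is the height of $P$. The next lemma turns a monotone map into a continuous one.

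\begin{lemma}\label{lem:extension}
For every order-preserving $\Phi\colon2^{[n]}\to P$, there is a continuous map $\widehat\Phi\colon[0,1]^n\to\Delta(P)$ such that the least element of the support of $\widehat\Phi(\bx)$ is $\Phi(\{i:x_i=1\})$.
\end{lemma}

\begin{proof}
Let $\widehat\Phi(\bx)$ be the distribution of $\Phi(\{i:x_i>\tau\})$ for uniformly random $\tau\in[0,1)$. The sets $\{i:x_i>\tau\}$ decrease with $\tau$ and equal $\{i:x_i=1\}$ for all $\tau$ close to $1$. Hence the support is a chain with the stated least element. The threshold sets of $\bx$ and $\bx'$ differ with probability at most $\sum_i|x_i-x_i'|$, which gives continuity.
\end{proof}

\subsection{Homological algebra}

For an integer $W\ge0$, let $B^W$ be the following chain complex. Its basis in degree $j\ge0$ consists of the tuples $(s_1,\dots,s_j)\in[r-1]^j$ with sum $W$, and
\[
\partial(s_1,\dots,s_j)=\sum_{\substack{1\le i<j\\ s_i+s_{i+1}<r}}(-1)^i\,(s_1,\dots,s_{i-1},\,s_i+s_{i+1},\,s_{i+2},\dots,s_j).
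\]

\begin{fact}\label{fact:tor}
If $H_j(B^W)\ne0$, then $j\ge 2W/r$.
\end{fact}

\begin{proof}
Let $R=\FF_p[x]/(x^r)$, graded so that $x$ has weight one. Identifying a tuple with $x^{s_1}\otimes\dots\otimes x^{s_j}$, we see that $B^W$ is the part of weight $W$ of the reduced bar complex of $R$. That complex computes $\mathrm{Tor}^R_*(\FF_p,\FF_p)$; see, for example,~\cite{Wei}. The same groups can be read off from the minimal graded free resolution
\[
\cdots\xrightarrow{\ x^{r-1}\ }R\xrightarrow{\ x\ }R\xrightarrow{\ x^{r-1}\ }R\xrightarrow{\ x\ }R\longrightarrow\FF_p\longrightarrow0 .
\]
Thus $\mathrm{Tor}_j$ is concentrated in weight $rj/2$ for even $j$, and in weight $r(j-1)/2+1$ for odd $j$. Both weights are at most $rj/2$.
\end{proof}

\section{Twisted step functions}\label{sec:space}

In this section we define the configuration space and establish its two properties. It is highly acyclic (Theorem~\ref{thm:acyclic}), and each of its points encodes a sequence of sets with few omissions (Lemma~\ref{lem:count}).

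\subsection{The configuration space}

Let $E$ be the set of right-continuous functions $y\colon\RR\to\ZZ_r$ that have finitely many discontinuities in each bounded interval and satisfy
\begin{equation}\label{eq:twist}
y(t+p)=y(t)+p\qquad\text{for all }t\in\RR .
\end{equation}
The distance between $y$ and $y'$ is $\lambda(\{t\in[0,p):y(t)\ne y'(t)\})$.

The \emph{jump} of $y$ at $t$ is the representative of $y(t)-y(t^-)$ in $\{0,1,\dots,r-1\}$. By~\eqref{eq:twist}, it is a $p$-periodic function of $t$. Let $N(y)$ be the number of nonzero jumps in $[0,p)$, and let the \emph{weight} $w(y)$ be their sum. Then $w(y)\equiv p\pmod r$. In particular $N(y)\ge1$, as $r$ does not divide $p$.

Define $T\colon E\to E$ by
\[
(Ty)(t)\coloneqq y(t+1)-1 .
\]
This is an isometry that preserves $N$ and $w$, and~\eqref{eq:twist} says precisely that $T^p=\mathrm{id}$. We let $T$ act on $E^n$ coordinatewise.

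\begin{definition}
For an integer $m>n$, let
\[
Y_m\coloneqq\Bigl\{(y_1,\dots,y_n)\in E^n:\ \sum_{i=1}^nN(y_i)\le2m\ \text{ and }\ \sum_{i=1}^n w(y_i)\le rm\Bigr\}.
\]
\end{definition}

The space $Y_m$ is $T$-invariant. Its two constraints allow about $2m$ jumps, but only if their average size is at most about $r/2$. The following theorem shows that this is enough to kill the homology in almost all degrees.

\begin{theorem}\label{thm:acyclic}
The space $Y_m$ is $(2m-2n-1)$-acyclic.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:acyclic}}

\noindent\textbf{Cell structure.}
A function $y\in E$ is determined by its restriction to $[0,p)$, which can be any right-continuous step function. Call a word $(a_0,\dots,a_j)\in\ZZ_r^{j+1}$ \emph{reduced} if consecutive letters are distinct. The functions whose successive values on $[0,p)$ spell a given reduced word form an open $j$-simplex, parametrized by the lengths of the $j+1$ intervals. Letting a length shrink to zero deletes the corresponding letter.

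These simplices are the cells of the geometric realization of the simplicial set whose $j$-simplices are all words of length $j+1$; this is Milgram's model of $E\ZZ_r$~\cite{Mil}. The characteristic maps are continuous for our metric. Since a continuous bijection from a compact space to a metric space is a homeomorphism, the metric and cellular topologies agree on every finite subcomplex.

The cellular chain complex $C$ has the reduced words as a basis, and
\[
\partial(a_0,\dots,a_j)=\sum_{i=0}^j(-1)^i(a_0,\dots,\widehat{a_i},\dots,a_j),
\]
where words that are not reduced are read as zero. Prepending the letter $0$ is a contracting homotopy of the augmented complex. Therefore $C$, and hence $C^{\otimes n}$, has the homology of a point.

Fix a reduced word $(a_0,\dots,a_j)$. Every function in its cell has jumps $s_1,\dots,s_j\in[r-1]$ inside $(0,p)$, and a jump $s_0\in\{0,\dots,r-1\}$ at $0$, where
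\[
s_i\equiv a_i-a_{i-1}\quad(i\in[j]),\qquad s_0\equiv p-(s_1+\dots+s_j)\pmod r .
\]
So $N$ and $w$ are constant on the cell, with $j\le N\le j+1$ and $w=s_0+\dots+s_j$. For $j\ge1$, deleting $a_i$ replaces $s_i$ and $s_{i+1}$ by their sum modulo $r$, where we put $s_{j+1}=s_0$. It follows that neither $N$ nor $w$ increases on passing to a face, and that $w$ is preserved exactly when $s_i+s_{i+1}<r$. In particular, $Y_m$ is a finite subcomplex of $E^n$.

\medskip
\noindent\textbf{The weight filtration.}
Let $\gr_WC$ be the span of the cells of weight at most $W$, modulo the span of those of weight less than $W$. It is zero unless $W\equiv p\pmod r$.

\begin{claim}\label{cl:graded}
If $H_j(\gr_WC)\ne0$, then $j>2W/r-2$.
\end{claim}

\begin{poc}
We may assume that $W\equiv p\pmod r$. A basis element of $\gr_WC$ is then specified by a letter $a_0\in\ZZ_r$, an integer $0\le s_0\le r-1$, and a tuple $(s_1,\dots,s_j)\in[r-1]^j$ with sum $W-s_0$. The differential retains the deletions with $s_i+s_{i+1}<r$.

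A retained deletion of $a_0$ or $a_j$ strictly increases $s_0$, because $s_1,s_j\ge1$. Any other deletion leaves both $a_0$ and $s_0$ unchanged. Hence the conditions $s_0\ge s$, for $0\le s\le r$, define a finite filtration of $\gr_WC$ by subcomplexes. In the quotient belonging to a fixed value $s_0\le W$, only the inner deletions survive. That quotient is therefore a direct sum of $r$ copies of $B^{W-s_0}$, one for each $a_0$.

If $H_j(\gr_WC)\ne0$, then one of these quotients has homology in degree $j$. By Fact~\ref{fact:tor}, we get $j\ge2(W-s_0)/r>2W/r-2$.
\end{poc}

Now filter $C^{\otimes n}$ by total weight. Its graded piece of weight $W$ is
\[
\bigoplus_{W_1+\dots+W_n=W}\gr_{W_1}C\otimes\dots\otimes\gr_{W_n}C .
\]
By Claim~\ref{cl:graded} and the K\"unneth formula, this piece has homology only in degrees greater than $2W/r-2n$.

Let $F\subseteq C^{\otimes n}$ be spanned by the cells of total weight at most $rm$. The quotient $C^{\otimes n}/F$ has an exhaustive increasing filtration whose graded pieces have weights $W>rm$. Thus
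\[
H_i(C^{\otimes n}/F)=0\qquad\text{for all }i\le2m-2n .
\]
As $C^{\otimes n}$ has the homology of a point, the long exact sequence of the pair shows that $F$ has the homology of a point in all degrees up to $2m-2n-1$.

\medskip
\noindent\textbf{Bounding the number of jumps.}
On a $j$-dimensional cell of $E^n$, we have $\sum_iN(y_i)\le j+n$. The chain complex of $Y_m$ is therefore a subcomplex of $F$ that contains every cell of $F$ of dimension at most $2m-n$. The two complexes have the same homology in degrees up to $2m-n-1$, and the theorem follows. \qed

\subsection{From step functions to sets}

For $\by=(y_1,\dots,y_n)\in E^n$ and $\theta\in\ZZ$, define
\[
X_\theta(\by)\coloneqq\bigl\{i\in[n]: y_i(t)=\theta\text{ for all }t\in[\theta,\theta+r)\bigr\}.
\]
Then $X_\theta(\by)=X_0(T^\theta\by)$, so this sequence of sets has period $p$.

\begin{lemma}\label{lem:count}
For every $\by\in E^n$, any $r$ consecutive sets $X_\theta(\by)$ are pairwise disjoint, and
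\[
r\sum_{\theta=0}^{p-1}|X_\theta(\by)|\ \ge\ np-\sum_{i=1}^n\bigl(rN(y_i)+w(y_i)\bigr).
\]
\end{lemma}

\begin{proof}
If $0<\theta'-\theta<r$, then the intervals $[\theta,\theta+r)$ and $[\theta',\theta'+r)$ meet, while $\theta\not\equiv\theta'\pmod r$. This proves disjointness.

For the inequality, fix $i$ and write $y=y_i$ and $N=N(y)\ge1$. List the discontinuities of $y$ in increasing order as $(t_j)_{j\in\ZZ}$. Let $b_j$ be the value of $y$ on $[t_j,t_{j+1})$, and let $s_j\in[r-1]$ be the jump at $t_j$. Thus $t_{j+N}=t_j+p$ and $b_{j+N}=b_j+p$. Put
\[
u_j\coloneqq\max\{\theta\in\ZZ:\theta\equiv b_{j-1},\ \theta\le t_j-r\},\qquad
v_j\coloneqq\min\{\theta\in\ZZ:\theta\equiv b_j,\ \theta\ge t_j\},
\]
with congruences taken modulo $r$. Note that $u_{j+N}=u_j+p$.

Since $u_j>t_j-2r$ and $v_j<t_j+r$, we have $v_j-u_j<3r$. Also $v_j-u_j\equiv s_j\pmod r$, and therefore
\begin{equation}\label{eq:gap}
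v_j-u_j\le2r+s_j .
\end{equation}

If $\theta\equiv b_j$ and $v_j\le\theta\le u_{j+1}$, then $[\theta,\theta+r)\subseteq[t_j,t_{j+1})$, and so $i\in X_\theta(\by)$. The number of such $\theta$ is at least $(u_{j+1}-v_j)/r+1$; when there are none, this expression is nonpositive. For $j\in[N]$, all these integers $\theta$ are distinct and lie in $[t_1,t_1+p)$. By~\eqref{eq:gap}, the number of $\theta\in\{0,\dots,p-1\}$ with $i\in X_\theta(\by)$ is thus at least
\[
N+\frac1r\sum_{j=1}^N(u_{j+1}-v_j)
=N+\frac1r\Bigl(p-\sum_{j=1}^N(v_j-u_j)\Bigr)
\ge\frac{p-rN-w(y)}{r}.
\]
Summing over $i\in[n]$ completes the proof.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:equi}}

Choose a prime $p>6r(n+1)$, and set
\[
m\coloneqq n+1+\lfloor p\ell/2\rfloor .
\]
Then $2m-2n-1\ge p\ell$, so $Y_m$ is $p\ell$-acyclic by Theorem~\ref{thm:acyclic}.

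\medskip
\noindent\textbf{Equal values.}
For $\by\in Y_m$, define $\bx(\by)\in[0,1]^n$ by
\[
x_i(\by)\coloneqq\frac1r\,\lambda\bigl(\{t\in[0,r):y_i(t)=0\}\bigr).
\]
This map is continuous, and $x_i(\by)=1$ if and only if $i\in X_0(\by)$. Let
\[
f\colon Y_m\to\Delta(P),\qquad f(\by)\coloneqq\widehat\Phi(\bx(\by)),
\]
with $\widehat\Phi$ as in Lemma~\ref{lem:extension}. The least element of the support of $f(T^\theta\by)$ is then $\Phi(X_\theta(\by))$.

Since $\dim\Delta(P)\le\ell$, Lemma~\ref{lem:dold} provides a point $\by\in Y_m$ for which $f(T^\theta\by)$ does not depend on $\theta$. Writing $X_\theta=X_\theta(\by)$, we conclude that $\Phi(X_\theta)$ does not depend on $\theta$ either.

\medskip
\noindent\textbf{A window with few unused elements.}
By Lemma~\ref{lem:count} and the definition of $Y_m$,
\[
\frac1p\sum_{\theta=0}^{p-1}\Bigl(n-\sum_{a=1}^r|X_{\theta+a}|\Bigr)
\le\frac{r\cdot2m+rm}{p}
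\le\frac{3r\ell}{2}+\frac{3r(n+1)}{p}
<\frac{3r\ell+1}{2}.
\]
Each term of the outer sum is an integer, so one of them is at most $3r\ell/2$. The corresponding sets $X_{\theta+1},\dots,X_{\theta+r}$ are pairwise disjoint by Lemma~\ref{lem:count}, and they have the same value under $\Phi$. \qed

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:local}}

Fix a proper coloring $c$ of $\KG^r(H)$. For $X\subseteq[n]$, let $c[X]$ be the set of colors of the edges contained in $X$. Put
\[
\ell\coloneqq\left\lceil\frac{2\,\cd^r(H)}{3r}\right\rceil-1,\qquad\text{so that}\qquad \tfrac32\,r\ell<\cd^r(H).
\]
Theorem~\ref{thm:main} and the lower bound in Corollary~\ref{cor:local} are trivial when $\ell\le0$, so assume that $\ell\ge1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ consist of all sets of fewer than $\ell$ colors used by $c$, ordered by inclusion, together with a top element $\top$. Its height is at most $\ell$. The map
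\[
\Phi(X)\coloneqq\begin{cases}c[X],&\text{if }|c[X]|<\ell,\\ \top,&\text{otherwise,}\end{cases}
\]
is order-preserving. Let $X_1,\dots,X_r$ be given by Theorem~\ref{thm:equi}, and let $\sigma$ be their common value.

If $\sigma=\varnothing$, then the sets $X_a$ are independent and omit fewer than $\cd^r(H)$ elements, contrary to the definition of the defect. If $\sigma$ is a nonempty set of colors, then each $X_a$ contains an edge of a fixed color from $\sigma$. These edges form a monochromatic hyperedge, which is impossible. Hence $\sigma=\top$, and every $X_a$ contains edges of at least $\ell$ colors.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Take $X_1,\dots,X_r$ from Theorem~\ref{thm:main}. The sets $c[X_a]$ are nonempty and no color lies in all of them, so there are indices $a\ne b$ with $c[X_b]\not\subseteq c[X_a]$. Choose an edge $A_j\subseteq X_j$ for each $j\in[r]$, in such a way that $c(A_b)\notin c[X_a]$.

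Then $e=\{A_1,\dots,A_r\}$ is a hyperedge, and $\mathcal N[e\setminus\{A_a\}]$ contains $A_b$ as well as every edge of $H$ inside $X_a$. It therefore carries at least $\ell+1\ge2\,\cd^r(H)/(3r)$ colors. The upper bound for $\KG^r(n,k)$ holds because $\loc\le\chi$, and the stated quantity is the chromatic number~\cite{AFL}.
\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have shown that colorful subhypergraphs of the expected order of magnitude exist in Kneser hypergraphs of every uniformity. The factor $3/2$ in Theorem~\ref{thm:equi} has a single source, the two terms in Lemma~\ref{lem:count}. The number of jumps accounts for $r\ell$ unused elements, which is essentially best possible. The sizes of the jumps account for a further $r\ell/2$. Removing this second contribution would answer Meunier's question up to rounding.

\begin{problem}
Does Theorem~\ref{thm:equi} hold with $r\ell$ in place of $3r\ell/2$ for every $r$, and in particular for $r=6$?
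\end{problem}

\paragraph{Matroid colorings.}
For graphs, Alishahi and Meunier~\cite{AM} extended topological lower bounds from colorings to representations over matroids. Since Theorem~\ref{thm:equi} allows an arbitrary poset, our argument has a similar extension in every uniformity.

\begin{proposition}
Assign to each edge of $H$ a non-loop element of a finite matroid. For $X\subseteq[n]$, let $\langle X\rangle$ be the flat spanned by the elements assigned to the edges inside $X$. Suppose that no $r$ pairwise disjoint sets determine the same flat of positive rank. Then there are $r$ pairwise disjoint sets whose flats all have rank at least $\lceil2\,\cd^r(H)/(3r)\rceil-1$.
\end{proposition}

\begin{proof}
Let $\ell$ be the stated bound, and assume that $\ell\ge1$. The flats of rank less than $\ell$, together with a top element $\top$, form a poset of height at most $\ell$. Apply Theorem~\ref{thm:equi} to the map that sends $X$ to $\langle X\rangle$ when this flat has rank less than $\ell$, and to $\top$ otherwise. A common value of rank zero would give $r$ disjoint independent sets of $H$ omitting fewer than $\cd^r(H)$ elements. A common flat of positive rank is excluded by the hypothesis. The common value is therefore $\top$.
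\end{proof}

\end{document}
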